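\documentclass[11pt]{article}
\usepackage{fullpage,mathptmx,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\toP}{\xrightarrow{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}(1)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ov}{ov}

\title{Bethe Hessian Recovery from Spectral Measures}
\author{Claude}
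\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and McKenzie recently proved that, in the stochastic block model with any fixed common expected degree $d>1$, the negative outliers of the Bethe Hessian converge and their eigenvectors give weak recovery down to the Kesten--Stigum threshold. We give a short proof of their theorems that never constructs an eigenvector.

The spectral measure of a planted vector converges by the method of moments. An explicit average of Kesten--Stigum martingale increments shows that the limit has mass on the negative axis. The known upper bound on the number of outliers forces this mass to be a single atom, whose position is the outlier and whose weight is the squared overlap. H\"older's inequality shows that the position is strictly monotone in the planted eigenvalue.
\end{abstract}

\section{Introduction}

The stochastic block model \cite{HLL} is a random graph whose edge probabilities depend on hidden vertex labels. When the expected degree $d$ is bounded, one asks for \emph{weak recovery}, meaning a labeling that beats chance by a constant margin. Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} predicted that this can be done efficiently above the \emph{Kesten--Stigum threshold}. For two symmetric communities the threshold was shown to be sharp in \cite{MNS15,Mas,MNS18}. The spectral method based on the non-backtracking matrix, proposed in \cite{Krz}, was shown to reach it by Bordenave, Lelarge and Massouli\'e \cite{BLM}.

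Saade, Krzakala and Zdeborov\'a \cite{SKZ} suggested using a symmetric matrix indexed by the vertices instead. If $G$ has adjacency matrix $A$ and degree matrix $D$, its \emph{Bethe Hessian} is
\[
H(t,G):=(t^2-1)I+D-tA,
\]
and their algorithm uses the eigenvectors of $H(\pm\sqrt d,G)$ with negative eigenvalues. Stephan and Zhu \cite{SZ25} determined the number of negative outliers for $d\ge2$ and proved weak recovery for large $d$. Dong and McKenzie extended the count to all $d>1$ in \cite{DMcount}, and then proved the following in \cite{DM}. Modified versions of the matrix also appear in work on robust recovery \cite{MRW,HHMRS}.

\begin{thm}[Informal]
Fix $d>1$. Each planted eigenvalue above the Kesten--Stigum threshold produces a negative outlier of the Bethe Hessian at a deterministic location. The outlier eigenvectors are correlated with the planted ones, and rounding them gives weak recovery.
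\end{thm}

The precise statements are Theorems~\ref{thm:main} and~\ref{thm:recovery}. The proof in \cite{DM} builds the eigenvectors. It solves a Green's function recursion on the Poisson tree, applies a Krein--Rutman theorem to an associated transfer operator, tunes the spectral radius of that operator, and transfers a limiting field of messages to the finite graph by a double truncation. Our purpose is to prove the same theorems without any of these steps. The one substantial input, here as in \cite{DM}, is the known spectrum of the non-backtracking matrix. We use it only to bound the number of outliers from above.

The starting point is that the theorem concerns only the spectral measure of $H=H(\pm\sqrt d,G)$ at a planted vector $X$. The moments of this measure are local statistics of the graph, so it converges. If every informative direction puts some mass on the negative axis, then there are too few outliers for any of them to put mass at two different points. The locations and the overlaps therefore converge, and we do not need to compute either.

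The main task is to find that negative mass. For this we approximately solve $Hf=-\gamma X$, with $\gamma>0$, instead of solving an eigenvector equation. On a tree, $H(t)$ maps the function $t^{-\dist(\cdot,x)}$ to a multiple of the indicator of $x$. This gives an explicit solution $f$ with scalar coefficients, and its error is a short sum of martingale increments. The quadratic form of $f$ is negative, so $Hf$ has a substantial component in the negative eigenspace. Hence so does $X$.

The argument also shows that the overlap depends only on $d$ and the absolute value of the planted eigenvalue, and it gives explicit lower bounds (Remark~\ref{rem:explicit}). It does not give the recursive formula for the locations or the entrywise description of the eigenvectors that arise in the proof in \cite{DM}. Neither is part of the theorems stated there.

\medskip\noindent\textbf{Attribution.}
The theorems are those of \cite{DM}, as is the use of the outlier count to close the argument. Reading outliers and overlaps from the spectral measure in the direction of a spike is familiar in random matrix theory; see Noiry \cite{Noi}. The martingale we use goes back to Kesten and Stigum \cite{KS}. Test vectors made from orthogonal label increments, with different weights and on the $2$-core, were used in \cite{DMcount} to count outliers. The three lemmas of Section~\ref{sec:prelim} are known, and we include their short proofs.

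\section{Main Results}

\subsection{The stochastic block model}

Fix $r\ge2$, a probability vector $\pi$ on $[r]$ with positive entries, and a symmetric nonnegative $r\times r$ matrix $P$. Let $\sigma:[n]\to[r]$ give the label $a$ to exactly $\pi_an$ vertices. The graph $G_n$ contains each edge $uv$ independently with probability $P_{\sigma(u)\sigma(v)}/n$. We put $Q_{ab}:=P_{ab}\pi_b$ and assume throughout that
\begin{equation}\label{eq:degree}
\sum_{b}Q_{ab}=d>1\qquad\text{for every }a\in[r].
\end{equation}
We write whp for ``with probability tending to one as $n\to\infty$''.

\subsection{Informative eigenvalues}

The matrix $Q$ is self-adjoint on $L^2(\pi)$. Choose a real orthonormal eigenbasis $Q\varphi_i=\mu_i\varphi_i$ with $\varphi_1=\one$. Then $\mu_1=d$ and $|\mu_i|\le d$. The planted vectors and planted eigenspaces are
\[
X_i(u):=\varphi_i(\sigma(u)),\qquad \cX_\mu:=\operatorname{span}\{X_i:\mu_i=\mu\}.
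\]
The vectors $X_i/\sqrt n$ are orthonormal in $\RR^n$.

\begin{dfn}
An eigenvalue $\mu$ of $Q$ is \emph{informative} if $|\mu|>\sqrt d$. With multiplicity, the informative eigenvalues are denoted
\[
\mu_1^+\ge\dots\ge\mu_{r_+}^+>\sqrt d,\qquad \mu_1^-\le\dots\le\mu_{r_-}^-<-\sqrt d .
\]
\end{dfn}

Every $\mu\in[-d,d]$ is an eigenvalue of some model of degree $d$, namely
\begin{equation}\label{eq:two}
\pi=(1/2,1/2),\qquad P=\begin{pmatrix}d+\mu&d-\mu\\ d-\mu&d+\mu\end{pmatrix}.
\end{equation}

\subsection{Our result}

Eigenvalues of symmetric matrices are ordered as $\lambda_1\le\lambda_2\le\cdots$. For an informative $\mu$, let $E_{\mu,n}$ be the span of the eigenvectors of $H(\pm\sqrt d,G_n)$ for the eigenvalues $\lambda_i$ with $\mu_i^\pm=\mu$, where $\pm$ is the sign of $\mu$.

\begin{thm}[Outlier eigenvalues and eigenspaces]\label{thm:main}
There are a strictly increasing function $\delta:(\sqrt d,d]\to(0,\infty)$ and a function $q:(\sqrt d,d]\to(0,1]$, both depending only on $d$, with the following properties. In every model satisfying \eqref{eq:degree},
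\begin{equation}\label{eq:locations}
\lambda_i\bigl(H(\pm\sqrt d,G_n)\bigr)\toP-\delta(|\mu_i^\pm|)\qquad\text{for }i\in[r_\pm],
\end{equation}
and for every informative $\mu$,
\begin{equation}\label{eq:overlap}
\sup_{x\in\cX_\mu,\ \|x\|=1}\Bigl|\,\|\Proj_{E_{\mu,n}}x\|-q(|\mu|)\Bigr|\toP0 .
\end{equation}
In particular, with $c_\mu:=q(|\mu|)/2$, whp $\|\Proj_{E_{\mu,n}}x\|\ge c_\mu\|x\|$ for all $x\in\cX_\mu$. If $\mu_i$ is informative and simple, its unit outlier eigenvector $v_{i,n}$ satisfies $|\langle v_{i,n},X_i\rangle|/\sqrt n\toP q(|\mu_i|)$.
\end{thm}

As in \cite{DM}, the quality of a labeling $\widehat\sigma:[n]\to[r]$ is measured by
\[
\ov(\sigma,\widehat\sigma):=\max_{\tau\in S_r}\frac1n\sum_{u}\Bigl[\one_{\{\sigma(u)=\tau(\widehat\sigma(u))\}}-\pi_{\tau(\widehat\sigma(u))}\Bigr].
\]
This is nonnegative, because the average over $\tau$ is zero. Let $\pi_{\min}:=\min_a\pi_a$.

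\begin{thm}[Weak recovery]\label{thm:recovery}
Suppose that $\mu_i$ is informative for some $i\ge2$. There is a randomized polynomial-time algorithm, with constants depending on the model, that rounds a vector in an outlier eigenspace to a labeling $\widehat\sigma_n$ such that whp
\[
\ov(\sigma,\widehat\sigma_n)\ \ge\ \frac{\pi_{\min}}{3r}\max_{\substack{i\ge2\\|\mu_i|>\sqrt d}}q(|\mu_i|)^2
\ \ge\ \frac{\pi_{\min}}{3r(r-1)}\sum_{\substack{i\ge2\\|\mu_i|>\sqrt d}}c_{\mu_i}^2 .
\]
\end{thm}

This implies the bound in \cite{DM}, which has $64r^2(r-1)$ in place of $3r(r-1)$.

Section~\ref{sec:prelim} collects the standard tools. Section~\ref{sec:measures} constructs the limiting spectral measures and compares their Laplace transforms. Section~\ref{sec:test} shows that the informative ones have negative mass. Theorems~\ref{thm:main} and~\ref{thm:recovery} are then proved in Sections~\ref{sec:outliers} and~\ref{sec:recovery}.

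We treat both signs together. From now on, fix $t\in\{\sqrt d,-\sqrt d\}$ and write
\[
H:=H(t,G_n),\qquad \beta_i:=\mu_i/t,\qquad \cI:=\{i:\beta_i>1\},\qquad m:=|\cI| .
\]
Thus $m$ is $r_+$ or $r_-$, and $\beta_i=|\mu_i|/\sqrt d$ for $i\in\cI$.

\section{The local limit and the outlier count}\label{sec:prelim}

\subsection{The Poisson tree}

Let $(T,o)$ be the labeled tree in which the root label has law $\pi$, and a vertex with label $a$ has independent $\Poi(Q_{ab})$ numbers of children with each label $b$. Write $|x|:=\dist(o,x)$. By \eqref{eq:degree}, the unlabeled tree $T_0$ is a $\Poi(d)$ Galton--Watson tree. Given $T_0$, the labels along any path form a stationary reversible Markov chain with transition matrix $Q/d$. Hence
\begin{equation}\label{eq:cov}
\EE[X_i(x)X_j(y)\mid T_0]=\one_{\{i=j\}}(\beta_i/t)^{\dist(x,y)} .
\end{equation}
We write $H_T:=H(t,T)$. This is only used as a matrix with finitely many nonzero entries in each row, so it acts on all functions on $T$.

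Call a function $\psi(G,u)$ of a rooted labeled graph \emph{local} if, for some $R$, it depends only on the labeled ball $B_R(G,u)$ and is bounded by a polynomial in the size of that ball.

\begin{lemma}[Local averaging]\label{lem:local}
If $\psi$ is local, then $\frac1n\sum_u\psi(G_n,u)\toP\EE\,\psi(T,o)$.
\end{lemma}

\begin{proof}
Explore the balls around two independent uniform vertices in breadth-first order. While boundedly many vertices have been seen, a vertex with label $a$ finds $\Bin(\pi_bn-O(1),P_{ab}/n)$ new neighbors with label $b$, and any further edge between seen vertices has probability $O(1/n)$. So the two balls converge in total variation to independent copies of $B_R(T,o)$. The size of each is dominated by that of $R$ generations of a branching process with $\Bin(n,\max_{a,b}P_{ab}/n)$ offspring, so each of its moments is bounded in $n$. The first two moments of the average therefore converge to $\EE\psi(T,o)$ and its square.
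\end{proof}

The next identity is where the particular form of the Bethe Hessian enters.

\begin{lemma}\label{lem:tree}
Fix a vertex $x$ of $T$. Let $h(u):=t^{-\dist(u,x)}$ and $h_\ell(u):=h(u)\one_{\{\dist(u,x)=\ell\}}$. Then $H_Th=(d-1)h_0$, and for $L\ge1$,
\[
H_T(h_0+\dots+h_L)=(d-1)h_0+(D-I)h_L-d\,h_{L+1}.
\]
\end{lemma}

\begin{proof}
At $x$ we have $(H_Th)(x)=(d-1+\deg x)-\deg x=d-1$. A vertex $u$ at distance $\ell\ge1$ from $x$ has one neighbor closer to $x$ and $\deg u-1$ neighbors farther away, so
\[
(H_Th)(u)=t^{-\ell}\bigl[(d-1+\deg u)-d-(\deg u-1)\bigr]=0 .
\]
Truncating $h$ at distance $L$ removes the last term in the bracket when $\ell=L$, and leaves only the middle term when $\ell=L+1$.
\end{proof}

\subsection{An upper bound on the number of outliers}

The non-backtracking matrix $B$ of a graph with $n$ vertices and edge set $E$ is indexed by directed edges, with $B_{(u,v),(x,y)}=\one_{\{v=x,\,y\ne u\}}$. The Ihara--Bass formula \cite{Bass} states that
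\[
\det(zI-B)=(z^2-1)^{|E|-n}\det H(z,G)\qquad(z\ne\pm1).
\]
The following is \cite[Theorem~4]{BLM} when some power of $Q$ has positive entries. Under \eqref{eq:degree} alone, it is the graph case of \cite[Theorem~1]{SZ22}.

\begin{thm}\label{thm:nb}
Fix $\epsilon>0$. Whp the eigenvalues of the non-backtracking matrix of $G_n$, counted with algebraic multiplicity, consist of one eigenvalue within $\epsilon$ of $\mu_i$ for each $i$ with $|\mu_i|>\sqrt d$, and further eigenvalues of modulus at most $\sqrt d+\epsilon$.
\end{thm}

We need only the following consequence; compare \cite[Lemma~5.4]{MRW} and \cite[Corollary~3.4]{DMcount}.

\begin{lemma}\label{lem:count}
For every $\epsilon>0$, whp $\lambda_{m+1}(H)\ge-\epsilon$.
\end{lemma}

\begin{proof}
Fix $\theta>1$ and write $H(z)$ for $H(z,G_n)$. By Theorem~\ref{thm:nb} and the Ihara--Bass formula, whp $\det H(z)$ has at most $m$ zeros, with multiplicity, on the ray $\{st:s\ge\theta\}$. Far along this ray $H(z)$ is positive definite, so every $\lambda_j(H(z))$ that is negative at $z=\theta t$ vanishes somewhere on the ray. The order of a zero of $\det H(z)$ is at least $\dim\ker H(z)$. Hence $\lambda_{m+1}(H(\theta t))\ge0$. Finally,
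\[
H(t)-\theta^{-1}H(\theta t)=(d-\theta d-1+\theta^{-1})I+(1-\theta^{-1})D\succeq-(\theta-1)(d+1)I,
\]
and we may take $\theta$ close to $1$.
\end{proof}

\section{Spectral measures}\label{sec:measures}

For $|\beta|\le\sqrt d$ and $k\ge0$, define (with $0^0=1$)
\[
M_k(\beta):=\EE\sum_{x\in T}H_T^k(o,x)\,(\beta/t)^{|x|}.
\]
This depends only on $k$, $d$ and $\beta$. In particular it does not depend on the sign of $t$, since every walk from $o$ to $x$ crosses a number of edges with the parity of $|x|$.

\begin{prop}\label{prop:measure}
For each $|\beta|\le\sqrt d$ there is a unique probability measure $\nu_\beta$ on $\RR$ with moments $M_k(\beta)$. For all $i,j\in[r]$ and every bounded continuous $g$,
\begin{equation}\label{eq:measure}
\frac1n\langle X_i,g(H)X_j\rangle\toP\one_{\{i=j\}}\int g\,d\nu_{\beta_i}.
\end{equation}
\end{prop}

\begin{proof}
The function $X_i(u)(H^kX_j)(u)$ is local. Lemma~\ref{lem:local} and \eqref{eq:cov} give
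\begin{equation}\label{eq:moments}
\frac1n\langle X_i,H^kX_j\rangle\toP\one_{\{i=j\}}M_k(\beta_i).
\end{equation}
To bound these moments, let $|H|$ be the entrywise absolute value of $H$. Its row sums are $w_u=d-1+(1+\sqrt d)\deg u$. Let $(U_j)$ be the Markov chain with transitions $|H|_{uv}/w_u$, started from its stationary law, which is proportional to $w$. For $k\ge1$, H\"older's inequality gives the following bound, due to Hoffman \cite{Hof}:
\[
\langle\one,|H|^k\one\rangle=\Bigl(\sum_uw_u\Bigr)\EE_U\bigl[w_{U_1}\cdots w_{U_{k-1}}\bigr]\le\sum_uw_u^k .
\]
Divide by $n$ and apply Lemma~\ref{lem:local} to both sides. With $Y:=d-1+(1+\sqrt d)\deg o$ and $\deg o\sim\Poi(d)$, we get
\begin{equation}\label{eq:summable}
\sum_{k\ge0}\frac{s^k}{k!}\,\EE\sum_x|H_T|^k(o,x)\le\EE\,\re^{sY}<\infty\qquad\text{for every }s\ge0 .
\end{equation}
Since $|\beta/t|\le1$, it follows that $\sum_k|M_k(\beta)|s^k/k!<\infty$.

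We now use the method of moments \cite[Section~30]{Bil}: if the moments of a sequence of probability measures converge to numbers $M_k$ with $\sum_k|M_k|s^k/k!<\infty$ for some $s>0$, then the sequence converges weakly to the unique probability measure with moments $M_k$. The version for convergence in probability follows by passing to almost surely convergent subsequences.

Applied to the spectral measure of $H$ at $X_i/\sqrt n$, this gives the existence of $\nu_{\beta_i}$ and the case $i=j$ of \eqref{eq:measure}. Every $\beta$ arises in this way, by \eqref{eq:two}. For $i\ne j$, by \eqref{eq:moments} the spectral measures at the two unit vectors $(X_i\pm X_j)/\sqrt{2n}$ both converge to $(\nu_{\beta_i}+\nu_{\beta_j})/2$. Subtracting gives \eqref{eq:measure}.
\end{proof}

Next we compare different values of $\beta$. By \eqref{eq:summable}, for every $s\ge0$,
\begin{equation}\label{eq:Z}
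Z_s(\beta):=\int\re^{-s\lambda}\,d\nu_\beta(\lambda)=\sum_{k\ge0}\frac{(-s)^k}{k!}M_k(\beta)<\infty .
\end{equation}

\begin{prop}\label{prop:holder}
For $1\le\beta\le\sqrt d$, $0<\theta<1$ and $s\ge0$, we have $Z_s(\beta^\theta)\le Z_s(\beta)^\theta$.
\end{prop}

\begin{proof}
We may take $t=\sqrt d$. By \eqref{eq:summable} and Fubini's theorem,
\[
Z_s(\beta)=\EE\sum_xp_s(x)\,t^{-|x|}\beta^{|x|},\qquad\text{where }p_s(x):=\sum_{k\ge0}\frac{(-s)^k}{k!}H_T^k(o,x).
\]
We claim that $p_s\ge0$ almost surely. Let $H_R$ be the principal submatrix of $H_T$ on $B_R(T,o)$. Its off-diagonal entries are nonpositive, so taking $C$ large shows that $\re^{-sH_R}=\re^{-sC}\re^{s(CI-H_R)}$ has nonnegative entries. The entry $H_R^k(o,x)$ equals $H_T^k(o,x)$ when $R\ge k$, and is always bounded in absolute value by $|H_T|^k(o,x)$. Dominated convergence gives $p_s(x)=\lim_{R\to\infty}\re^{-sH_R}(o,x)\ge0$.

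The first identity of Lemma~\ref{lem:tree}, centered at $o$, gives $M_{k+1}(1)=(d-1)M_k(0)$. By \eqref{eq:Z}, $\partial_sZ_s(1)=-(d-1)Z_s(0)\le0$, and so $Z_s(1)\le Z_0(1)=1$. H\"older's inequality for the nonnegative weights $p_s(x)t^{-|x|}$ now yields
\[
Z_s(\beta^\theta)\le Z_s(\beta)^\theta Z_s(1)^{1-\theta}\le Z_s(\beta)^\theta.\qedhere
\]
\end{proof}

\section{Test vectors}\label{sec:test}

Fix $i\in\cI$ and drop it from the notation, so that $\varphi=\varphi_i$, $X=X_i$ and $\beta=\beta_i>1$. Put
\[
\gamma=\gamma_i:=(d-1)(\beta-1)>0 .
\]

\begin{dfn}
On any labeled graph, let
\[
S_\ell(u):=t^{-\ell}\sum_{x:\,\dist(u,x)=\ell}X(x),\qquad \xi_0:=X,\qquad \xi_\ell:=S_\ell-\beta S_{\ell-1}\quad(\ell\ge1).
\]
For an integer $N\ge1$, set
\[
F_L:=\xi_0+\dots+\xi_L,\qquad f=f_{i,N}:=\frac1N\sum_{L=2}^{N+1}F_L .
\]
\end{dfn}

On the tree, each $F_L$ solves $H_TF_L=-\gamma X$ up to an error of constant size. Averaging over $L$ makes the error small.

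\begin{lemma}\label{lem:test}
On the tree $T$,
\[
\EE f(o)^2\le N+2,\qquad \EE\bigl[f(o)\,(H_Tf)(o)\bigr]=-\gamma+\frac dN,\qquad \EE\bigl[(H_Tf+\gamma X)(o)^2\bigr]\le\frac{6d^2}N .
\]
\end{lemma}

\begin{proof}
Multiply the second identity of Lemma~\ref{lem:tree} by $X(x)$ and sum over $x$. For $L\ge1$ this gives
\[
H_T(S_0+\dots+S_L)=(d-1)X+(D-I)S_L-dS_{L+1}.
\]
Subtracting $\beta$ times the same identity for $L-1$, we obtain
\begin{equation}\label{eq:key}
H_TF_L=-\gamma X+(D-I)\xi_L-d\,\xi_{L+1}\qquad(L\ge2).
\end{equation}

In the rest of the proof all functions are evaluated at $o$, and $K:=\deg o$. Let $\cF_\ell$ be generated by the labeled tree up to depth $\ell$. Given $\cF_{\ell-1}$, the sum of $X$ over the children of a vertex with label $a$ at depth $\ell-1$ is compound Poisson, with mean $(Q\varphi)(a)=\mu_i\varphi(a)$ and variance $(Q\varphi^2)(a)$. These sums are independent, so for $\ell\ge1$,
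\[
\EE[\xi_\ell\mid\cF_{\ell-1}]=0,\qquad \EE[\xi_\ell^2\mid\cF_{\ell-1}]=d^{-\ell}\sum_{|x|=\ell-1}(Q\varphi^2)(\sigma(x)).
\]
Given $T_0$, each label has law $\pi$, and $\sum_a\pi_a(Q\varphi^2)(a)=d$. Hence the $\xi_\ell$, $\ell\ge0$, are orthonormal. As $f$ is a combination of $N+2$ of them with coefficients in $[0,1]$, the first claim follows.

For $L\ge2$, the degree $K$ is $\cF_{L-1}$-measurable, so $(K-1)\xi_L$ is also a martingale difference. Given $K$, generation $L-1$ has expected size $Kd^{L-2}$, so $\EE[\xi_L^2\mid K]=K/d$. Since $K\sim\Poi(d)$,
\[
\EE[(K-1)\xi_L^2]=d,\qquad \EE[(K-1)^2\xi_L^2]=d^2+d .
\]
Pairing \eqref{eq:key} with $F_{L'}$ therefore gives, for $L,L'\ge2$,
\[
\EE[F_{L'}\,H_TF_L]=-\gamma+d\,\one_{\{L'\ge L\}}-d\,\one_{\{L'\ge L+1\}}=-\gamma+d\,\one_{\{L'=L\}}.
\]
Averaging over $L$ and $L'$ proves the second claim. Finally, by \eqref{eq:key},
\[
H_Tf+\gamma X=\frac1N\sum_{L=2}^{N+1}(K-1)\xi_L-\frac dN\sum_{L=2}^{N+1}\xi_{L+1}.
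\]
Each sum has orthogonal terms, so the second moment is at most $2(d^2+d)/N+2d^2/N\le6d^2/N$.
\end{proof}

We use these vectors twice. One fixed value of $N$ gives a spectral gap, and letting $N\to\infty$ then gives the overlap.

\begin{prop}\label{prop:negative}
There is $\eta>0$ such that $\nu_{\beta_i}((-\infty,-\eta])\ge\eta/\gamma_i$ for every $i\in\cI$.
\end{prop}

\begin{proof}
Choose $N_0$ and $\eta$ with
\begin{equation}\label{eq:eta}
0<\eta<\min_{i\in\cI}\frac{\gamma_i-d/N_0}{N_0+2},
\end{equation}
and consider the vectors $f_i=f_{i,N_0}$ on $G_n$. By Lemma~\ref{lem:local}, the $m\times m$ matrix with entries $\frac1n\langle f_i,(H+\eta I)f_j\rangle$ converges in probability to its counterpart on the tree. The limit is diagonal by \eqref{eq:cov}, because $f_i$ is linear in $X_i$ with coefficients determined by $T_0$. Its diagonal entries are negative by Lemma~\ref{lem:test}. The min-max principle shows that whp $\lambda_m(H)<-\eta$.

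Let $0<\epsilon<\eta$. By Lemma~\ref{lem:count}, whp $H$ has no eigenvalue in $(-\eta,-\epsilon)$. Every eigenvalue $\lambda$ then satisfies
\[
-\lambda\le\epsilon+\eta^{-1}\lambda^2\one_{\{\lambda\le-\eta\}}.
\]
Let $\Pi$ be the spectral projection of $H$ onto $(-\infty,-\eta]$. Fix $i\in\cI$ and any $N$, and write $f=f_{i,N}$. Whp,
\[
-\langle f,Hf\rangle\le\epsilon\|f\|^2+\eta^{-1}\|\Pi Hf\|^2\le\epsilon\|f\|^2+\eta^{-1}\bigl(\gamma\|\Pi X\|+\|Hf+\gamma X\|\bigr)^2 .
\]
Put $\alpha:=\nu_{\beta_i}((-\infty,-\eta])$. Approximating the indicator of this closed set from above in \eqref{eq:measure} gives $\|\Pi X\|^2/n\le\alpha+\oP$. Divide the last display by $n$ and let $n\to\infty$. By Lemmas~\ref{lem:local} and~\ref{lem:test},
\[
\gamma-\frac dN\le\epsilon(N+2)+\eta^{-1}\Bigl(\gamma\sqrt\alpha+\sqrt{6d^2/N}\Bigr)^2 .
\]
Letting $\epsilon\to0$ and then $N\to\infty$ gives $\gamma\le\gamma^2\alpha/\eta$.
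\end{proof}

\section{Outliers and overlaps}\label{sec:outliers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first note that, for every open interval $J$, whp
\begin{equation}\label{eq:rank}
\#\{k:\lambda_k(H)\in J\}\ge\#\{i\in\cI:\nu_{\beta_i}(J)>0\}.
\end{equation}
Indeed, let $g$ be bounded, continuous, positive on $J$ and zero elsewhere. The left side is the rank of $g(H)$. By \eqref{eq:measure}, the matrix $\bigl(\frac1n\langle X_i,g(H)X_j\rangle\bigr)_{i,j\in\cI}$ converges to a diagonal matrix whose rank is the right side, and rank is lower semicontinuous.

\paragraph{A single atom.}
By Proposition~\ref{prop:negative}, we can choose a negative point in the support of $\nu_{\beta_i}$ for each $i\in\cI$. Suppose that for one index we could choose a second such point. Surround the distinct chosen points by disjoint open intervals, all lying below some $-\epsilon<0$. Then \eqref{eq:rank} gives whp at least $m+1$ eigenvalues below $-\epsilon$, contradicting Lemma~\ref{lem:count}. So the restriction of $\nu_{\beta_i}$ to $(-\infty,0)$ is a single atom.

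In view of \eqref{eq:two}, this holds for $\nu_{\mu/\sqrt d}$ for every $\mu\in(\sqrt d,d]$. We define $-\delta(\mu)$ to be the position of the atom and $q(\mu)^2$ to be its mass. Both depend only on $d$ and $\mu$.

\paragraph{Monotonicity.}
The atom is the leftmost point of the support, so
\[
q(\mu)^2\re^{s\delta(\mu)}\le Z_s(\mu/\sqrt d)\le\re^{s\delta(\mu)},\qquad\text{and hence}\qquad \delta(\mu)=\lim_{s\to\infty}\frac1s\log Z_s(\mu/\sqrt d).
\]
If $\sqrt d<\mu<\mu'\le d$, then $\mu/\sqrt d=(\mu'/\sqrt d)^\theta$ for some $\theta\in(0,1)$. Proposition~\ref{prop:holder} gives $\delta(\mu)\le\theta\,\delta(\mu')<\delta(\mu')$.

\paragraph{Eigenvalues and eigenspaces.}
Let $\mu$ range over the distinct values $\mu_i$ with $i\in\cI$. Let $J_\mu\subset J_\mu'$ be the open intervals of radii $\epsilon$ and $2\epsilon$ around $-\delta(|\mu|)$. For small $\epsilon$, the intervals $J'_\mu$ are disjoint and lie below $-\epsilon$. By \eqref{eq:rank}, whp each $J_\mu$ contains at least $\dim\cX_\mu$ eigenvalues. These dimensions sum to $m$. By Lemma~\ref{lem:count}, equality holds for each $\mu$ and there are no other eigenvalues below $-\epsilon$. Since $\delta$ is increasing and $\epsilon$ is arbitrarily small, this proves \eqref{eq:locations}.

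Now take a continuous $g$ that equals $1$ on $J_\mu$ and vanishes outside $J'_\mu$. Whp $g(H)=\Proj_{E_{\mu,n}}$. For $\mu_i=\mu_j=\mu$, \eqref{eq:measure} becomes
\[
\frac1n\langle X_i,\Proj_{E_{\mu,n}}X_j\rangle\toP\one_{\{i=j\}}\,q(|\mu|)^2,
\]
which is \eqref{eq:overlap}.
\end{proof}

\begin{remark}\label{rem:explicit}
Let $\mu\in(\sqrt d,d]$ and $\gamma=(d-1)(\mu/\sqrt d-1)$. In the model \eqref{eq:two}, take $N_0=\lceil2d/\gamma\rceil$. Then \eqref{eq:eta} holds for every positive $\eta<\gamma^2/(4d+6\gamma)$, and Proposition~\ref{prop:negative} gives
\[
\delta(\mu)\ge\frac{\gamma^2}{4d+6\gamma},\qquad q(\mu)^2\ge\frac{\gamma}{4d+6\gamma}.
\]
\end{remark}

\section{Weak recovery}\label{sec:recovery}

One vector is enough. We round it by a variant of the standard procedure in \cite[Algorithm~1]{SZ22}.

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
Choose an informative $\mu=\mu_i$ with $i\ge2$ that maximizes $q:=q(|\mu|)$. The algorithm takes any $x\in E_{\mu,n}$ with $\|x\|^2=n$. If $\mu=d$, then $\dim E_{\mu,n}\ge2$, and it also requires $x\perp\one$. It sets
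\[
\Lambda:=\frac1{2q\sqrt{\pi_{\min}}},\qquad y_u:=\max\{-1,\min\{1,x_u/\Lambda\}\}.
\]
Independently for each $u$, it outputs $\widehat\sigma_n(u)=1$ with probability $(1+y_u)/2$, and $\widehat\sigma_n(u)=2$ otherwise. This takes polynomial time, as the analysis below is unaffected by an error of norm $o(\sqrt n)$ in $x$.

The spaces $E_{\mu,n}$ and $\cX_\mu$ have the same dimension. By \eqref{eq:overlap}, all singular values of the projection from either one to the other tend to $q$. So the projection of $x$ onto $\cX_\mu$ has norm $(q+\oP)\sqrt n$. It is orthogonal to $\one$: this is automatic if $\mu\ne d$, and follows from $x\perp\one$ if $\mu=d$. Normalizing it, we get a function $\varphi$ on $[r]$, depending on $G_n$, with
\[
\sum_a\pi_a\varphi(a)=0,\qquad\sum_a\pi_a\varphi(a)^2=1,\qquad\frac1n\sum_ux_u\varphi(\sigma(u))=q+\oP.
\]
In particular $|\varphi|\le\pi_{\min}^{-1/2}$. Define
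\[
\Delta_a:=\frac1n\sum_uy_u\bigl(\one_{\{\sigma(u)=a\}}-\pi_a\bigr).
\]
Since $|x_u-\Lambda y_u|=(|x_u|-\Lambda)_+\le x_u^2/(4\Lambda)$,
\[
\sum_a\varphi(a)\Delta_a=\frac1n\sum_uy_u\varphi(\sigma(u))\ge\frac q\Lambda-\frac{\pi_{\min}^{-1/2}}{4\Lambda^2}-\oP=q^2\sqrt{\pi_{\min}}-\oP.
\]
Therefore $\max_a|\Delta_a|\ge\pi_{\min}q^2/r-\oP$. As $\sum_a\Delta_a=0$, there are labels $a\ne b$ with $\Delta_a-\Delta_b\ge\pi_{\min}q^2/r-\oP$.

Take a permutation with $\tau(1)=a$ and $\tau(2)=b$. Given $G_n$, the corresponding average in the definition of $\ov$ has mean $(\Delta_a-\Delta_b)/2$ and variance at most $1/n$. By Chebyshev's inequality,
\[
\ov(\sigma,\widehat\sigma_n)\ge\frac{\pi_{\min}q^2}{2r}-\oP .
\]
This proves the first inequality of the theorem. The second holds because the sum has at most $r-1$ terms, each at most $q^2$.
\end{proof}

\end{document}
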